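\documentclass[runningheads,envcountsame,a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\der}{\Rightarrow^{*}}
\newcommand{\cl}[1]{\langle #1\rangle}
\spnewtheorem*{lemmastar}{Lemma}{\bfseries}{\itshape}
\spnewtheorem*{propositionstar}{Proposition}{\bfseries}{\itshape}

\begin{document}

\title{Separating NTS, Pre-NTS and Clark-Congruential Languages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We show that the NTS, pre-NTS and Clark-congruential context-free languages form a strict hierarchy.
This refutes Clark's conjecture that the three classes coincide, and answers the two questions on their expressiveness left open by Kanazawa and Kapp\'e.
Each separation locates a factor that some nonterminal must generate, and then examines what else the grammar is obliged to generate.
We also prove that every substitutable context-free language is pre-NTS, and that it is undecidable whether a grammar is Clark-congruential.
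\end{abstract}

\section{Introduction}

The syntactic congruence of a language identifies two words when no context tells them apart.
A language is regular exactly when this congruence has finitely many classes.
The one-sided version of this fact is what allows Angluin's algorithm to learn regular languages from membership and equivalence queries~\cite{Angluin87}.
A non-regular language has infinitely many classes, but a finite selection of them may still describe it.
The Dyck language, for instance, is a single class, and its usual grammar has one nonterminal which generates that class.

We study context-free grammars of this kind, whose nonterminals stand for congruence classes.
The literature offers three definitions of decreasing strength, and we settle whether they define the same languages.

The oldest is that of \emph{non-terminally separated} (NTS) grammars, due to Boasson~\cite{Boasson80}.
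In an NTS grammar, applying the productions backwards as well as forwards does not change the sentential forms that a nonterminal derives.
NTS languages are deterministic~\cite{BS85} and have a decidable equivalence problem~\cite{Senizergues85}.
They include the word problems of all context-free groups~\cite{ABS87}, and the NTS property of a grammar is decidable~\cite{Senizergues85,Engelfriet94}.

In 1985, Boasson and S\'enizergues~\cite{BS85} also introduced \emph{pre-NTS} grammars, where the same requirement applies to terminal words only.
Each nonterminal then generates a full class of a congruence that the grammar itself defines.
Autebert and Boasson~\cite{AB92} proved that equivalence remains decidable for these grammars.

The third definition comes from active learning.
Clark~\cite{Clark10} asked only that the words generated by a nonterminal lie \emph{within} one syntactic class, and gave a polynomial-time query learning algorithm for the resulting languages.
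Following Kanazawa and Kapp\'e~\cite{KK19}, we call these grammars \emph{Clark-congruential} (CC).
Those authors proved that equivalence of CC grammars is decidable.
They also showed how to decide the CC property for grammars of deterministic languages, leaving the general case unresolved.

Every NTS grammar is pre-NTS, and every pre-NTS grammar is CC.
Both inclusions are strict for grammars, but a grammar that violates a condition can often be repaired by changing its nonterminals.
Clark~\cite{Clark10} conjectured that the three classes of \emph{languages} coincide.
Kanazawa and Kapp\'e~\cite[Section~3]{KK19} list the strictness of each of the two inclusions as an open question, and we know of no later progress on either.

A related line of work concerns learning from positive examples.
There, the standard classes are the substitutable languages of Clark and Eyraud~\cite{CE07} and their generalization by Yoshinaka~\cite{Yoshinaka08}.
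Their context-free members are CC~\cite{Clark10}, and Clark and Eyraud conjectured that the substitutable ones are NTS.

\paragraph{Our contributions.}
We prove that both inclusions are strict (Theorem~\ref{thm:main}).
First, we give a pre-NTS language over three letters that has no NTS grammar.
In this language, the part of a word derived from a nonterminal has to overlap its right neighbour, and the NTS condition makes these overlaps accumulate without bound.
Second, we give a bounded CC language that has no pre-NTS grammar.
Here, one nonterminal is forced to generate words that can only be parsed with the help of a letter lying outside them.
The proofs use only pumping and pigeonhole arguments, and most of the work lies in the design of the languages.
We then show that the second phenomenon cannot occur for substitutable languages: they are all pre-NTS (Theorem~\ref{thm:subst}).
We do not settle whether they are NTS.
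Finally, a short reduction shows that the CC property of a grammar is undecidable (Theorem~\ref{thm:undec}).

\section{Background}
\label{sec:background}

\paragraph{Words and Languages.}
We write \(\Sigma\) for a finite alphabet, \(\epsilon\) for the empty word, and \(|w|_\sigma\) for the number of occurrences of the letter \(\sigma\) in \(w\).
A \emph{congruence} is an equivalence on \(\Sigma^*\) that is compatible with concatenation.
The \emph{syntactic congruence} of \(L\subseteq\Sigma^*\) is given by
\[
 w\equiv_L w' \quad\text{iff}\quad \text{for all } u,v\in\Sigma^*:\ uwv\in L \Leftrightarrow uw'v\in L\enspace.
\]

\paragraph{Grammars.}
A \emph{grammar} is a context-free grammar \(G=(V,P,I)\) with nonterminals \(V\), productions \(P\) and a set \(I\subseteq V\) of initial nonterminals.
No normal form is assumed.
We write \(\der\) for its derivation relation on \((\Sigma\cup V)^*\).
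A nonterminal \(A\) \emph{generates} the language \(L_G(A)=\{w\in\Sigma^*\mid A\der w\}\), and \(L(G)=\bigcup_{A\in I}L_G(A)\).
Leaves of derivation trees may be labelled by nonterminals.
The \emph{yield} of a node is the sequence of leaf labels below it.

\paragraph{Three Classes of Grammars.}
Each class limits the ways in which a word generated by one nonterminal can occur inside a larger word.

\begin{definition}\label{def:classes}
A grammar \(G\) is
\begin{itemize}
\item \emph{NTS} if \(A\der\alpha\beta\gamma\) and \(B\der\beta\) imply \(A\der\alpha B\gamma\), for all \(A,B\in V\) and \(\alpha,\beta,\gamma\in(\Sigma\cup V)^*\);
\item \emph{pre-NTS} if \(uvw\in L_G(A)\) and \(v,v'\in L_G(B)\) imply \(uv'w\in L_G(A)\), for all \(A,B\in V\) and \(u,v,v',w\in\Sigma^*\);
\item \emph{CC} if \(v,v'\in L_G(B)\) implies \(v\equiv_{L(G)}v'\), for all \(B\in V\).
\end{itemize}
A language is NTS, pre-NTS or CC if it is \(L(G)\) for a grammar \(G\) of that kind.
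\end{definition}
The first condition implies the second, and the second implies the third.

\begin{remark}
Pre-NTS grammars are also defined by requiring that every terminal word obtained from \(A\) by using productions in both directions belongs to \(L_G(A)\).
This implies the condition above.
The converse holds when every nonterminal generates some word: replace each nonterminal in a two-way derivation by one fixed word that it generates.
All our pre-NTS grammars have this property, so our results hold under either definition.
\end{remark}

\section{Forced Factors and Forced Identities}
\label{sec:tools}

To rule out a class of grammars for a language, we need facts that hold in all grammars for it.
We use two.
The first is a form of the usual pumping argument.
It says that a long block of one letter is built from one of its two ends.

\begin{lemma}\label{lem:block}
Let \(G\) be a grammar, \(\sigma\in\Sigma\) and \(\alpha,\beta\in(\Sigma\cup V)^*\).
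Suppose that for infinitely many \(n\), some nonterminal derives \(\alpha\sigma^n\beta\).
Then there are a nonterminal \(B\) and integers \(1\le i<j\) such that
\begin{itemize}
\item[(a)] \(B\) derives \(\alpha'\sigma^i\) and \(\alpha'\sigma^j\) for some suffix \(\alpha'\) of \(\alpha\), or
\item[(b)] \(B\) derives \(\sigma^i\beta'\) and \(\sigma^j\beta'\) for some prefix \(\beta'\) of \(\beta\).
\end{itemize}
\end{lemma}
\begin{proof}
Let \(r\ge1\) bound the lengths of the right-hand sides of \(G\), and take a derivation tree of \(\alpha\sigma^n\beta\) with \(n>r\).
Consider the lowest node whose yield contains all \(n\) letters of the block.
One of its children has \(i\) of these letters in its yield, where \(n/r\le i<n\).
Since \(i\geq2\), this child is labelled by a nonterminal.
Its yield misses the last or the first letter of the block, so it is of the form \(\alpha'\sigma^i\) or \(\sigma^i\beta'\).
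There are finitely many choices for the label, the form, and the word \(\alpha'\) or \(\beta'\).
As \(i\) tends to infinity with \(n\), one choice occurs with two different values of \(i\).
\qed
\end{proof}

The second fact concerns the least congruence \(\approx_G\) on \(\Sigma^*\) that identifies any two words generated by the same nonterminal.
By Definition~\ref{def:classes}, if \(G\) is pre-NTS then every \(L_G(A)\) is closed under \(\approx_G\).
Moreover, if \(G\) has \(C\) nonterminals, then among any \(C+1\) words of \(L(G)\) two are \(\approx_G\)-equivalent.
We can therefore force identities to hold in \(\approx_G\) simply by putting suitable words into the language.

\begin{lemma}\label{lem:period}
Let \(G\) have \(C\) nonterminals and let \(K=C!\).
If \(u\sigma^n\in L(G)\) for all \(n\ge0\), then \(u\sigma^n\approx_G u\sigma^{n+K}\) for all \(n\ge K\).
The same holds with \(\sigma^nu\) in place of \(u\sigma^n\).
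\end{lemma}
\begin{proof}
We have \(u\sigma^i\approx_G u\sigma^j\) for some \(0\le i<j\le C\).
Hence \(u\sigma^n\approx_G u\sigma^{n+j-i}\) for all \(n\ge i\).
It remains to note that \(i\le K\) and that \(j-i\) divides \(K\).
The other case is symmetric.
\qed
\end{proof}

\section{A Pre-NTS Language That Is Not NTS}
\label{sec:nts}

Our first language is over the alphabet \(\{a,b,c\}\):
\[
 L_1=\bigcup_{k\ge1} b^k(a^+c)^k a\ \ \cup\ \ \{b^ka^nc^n\mid k\ge1,\ n\ge2\}\enspace.
\]
The length of a block \(a^n\) matters when the block is followed by \(cc\), and does not matter when it is followed by \(ca\).
A nonterminal that forgets this length must therefore cover the \(c\) and also the first letter of the next block.
This leads to the grammar \(G_1\) with initial nonterminals \(Z\) and \(W\) and productions
\[
\begin{array}{ll}
 T\to aT\mid aca\enspace,\qquad & Z\to bT\mid bZca\mid bZT\enspace,\\
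 D\to aDc\mid aacc\enspace,\qquad & W\to bW\mid bD\enspace.
\end{array}
\]

\begin{proposition}\label{prop:G1}
The grammar \(G_1\) is pre-NTS and \(L(G_1)=L_1\).
\end{proposition}
The proof is a direct check, given in Appendix~\ref{app:nts}.

\begin{example}
The grammar \(G_1\) is not NTS.
We have \(Z\der bbacaca\) and \(T\der aca\), but \(Z\) does not derive \(bbacT\).
The letter that the first block needs to see is now hidden inside \(T\).
We could add a nonterminal for \(a^+cT\), but that nonterminal would hide the letter needed by the block to its left.
\end{example}
We now show that no NTS grammar escapes this regress.

\begin{proposition}\label{prop:notNTS}
The language \(L_1\) is not NTS.
\end{proposition}
\begin{proof}
Suppose that \(G\) is an NTS grammar for \(L_1\).
Then \(G\) is also CC.
Let \(R\) be the set of words over \(\{a,c\}\) that start with \(a\) and have no factor \(cc\).
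For \(w\in R\),
\begin{equation}\label{eq:count}
 b^k\,w\,aca\in L_1 \quad\text{iff}\quad k=|w|_c+1\enspace.
\end{equation}
So all words of \(R\) generated by a given nonterminal contain the same number of \(c\)'s.
We can thus choose \(X\in\Sigma\cup V\) and \(w\in R\) with \(X\der w\) such that \(k=|w|_c\) is as large as possible.
(The pair \(X=w=a\) is a candidate.)

For every \(n\ge1\), the word \(a^ncw\) is in \(R\), so \(b^{k+2}a^nc\,w\,aca\in L_1\) by~\eqref{eq:count}.
As \(G\) is NTS, some nonterminal derives \(b^{k+2}a^nc\,X\,aca\).
Apply Lemma~\ref{lem:block} with \(\alpha=b^{k+2}\), \(\sigma=a\) and \(\beta=cXaca\), obtaining \(B\) and \(1\le i<j\).

Suppose that case (a) holds, or that case (b) holds with \(\beta'\in\{\epsilon,c\}\).
Since \(G\) is CC, we get \(b^{k+2}a^ic\equiv_{L_1}b^{k+2}a^jc\).
This is false, because \(b^{k+2}a^jc^j\in L_1\) and \(b^{k+2}a^ic^j\notin L_1\).

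Hence \(B\der a^icX\gamma\der a^icw\gamma\) for some prefix \(\gamma\) of \(aca\).
The word \(a^icw\gamma\) lies in \(R\) and contains more than \(k\) occurrences of \(c\).
This contradicts the choice of \(k\).
\qed
\end{proof}

\section{A Clark-Congruential Language That Is Not Pre-NTS}
\label{sec:prents}

A nonterminal of a CC grammar may generate just the part of its class that is needed.
A nonterminal of a pre-NTS grammar must generate an entire \(\approx_G\)-class.
The difficulty in exploiting this difference is that the grammar chooses both its nonterminals and the congruence \(\approx_G\), which can be much finer than the syntactic one.
We proceed in three steps.
\begin{enumerate}
\item We force some nonterminal to generate a word that misses the first letter \(x\) of the input.
\item We force this word to be \(\approx_G\)-equivalent to words with a long block of \(b\)'s.
\item We make sure that such a block can be parsed in the presence of \(x\), but not in its absence.
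\end{enumerate}

\paragraph{The language.}
The alphabet is \(\{a,b,c,d,e,f,g,h,m,o,p,q,x,y,z\}\).
For \(i,j,k,\ell,r\ge0\), define the words
\[
 \lambda_{i,j}=a^i f p^j m
 \qquad\text{and}\qquad
 \rho_{k,\ell,r}=b^k g q^\ell h e^r\enspace,
\]
with \emph{balances} \(s=i-j\) and \(t=k-\ell+r\), respectively.
We omit the indices when they are clear.
The language \(L_2\) is the union of six parts:
\[
\begin{array}{l@{\qquad}l}
 M_1:\ x\,o^n\lambda\,\rho\,c & \text{with } n\ge1,\text{ and } s\ge0\text{ or }t=0;\\
 M_2:\ \rho & \text{with } t=0;\\
 M_3:\ o^n\lambda\,b^kgq^\ell & \text{with } n\ge1,\ s\ge0\text{ and }\ell\ge k;\\
 M_4:\ p^jm\,\rho\,c & \text{with } j\geq 0\text{ and }t=0;\\
 M_5:\ x\,o^n\lambda\,\rho\,d^n & \text{with } n\ge1,\ s=-1\text{ and }t=0;\\
 M_6:\ y^nz\,\rho\,c & \text{with } n\ge0\text{ and }t=n.
\end{array}
\]
This is a bounded language, since the letters always appear in the same order.
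The main part is \(M_1\).
Part \(M_5\) serves the first step, parts \(M_2\), \(M_3\) and \(M_4\) serve the second, and parts \(M_3\) and \(M_6\) serve the third.
The proofs of the lemmas in this section are in Appendix~\ref{app:prents}.

\paragraph{A CC grammar.}
We abbreviate \(\equiv_{L_2}\) to \(\equiv\).

\begin{lemma}\label{lem:identities}
The following identities hold.
\[
\begin{array}{rl@{\qquad\quad}rl}
 \mathrm{(I1)} & afp\equiv f & \mathrm{(I6)} & fmgq\equiv fmg\\
 \mathrm{(I2)} & bgq\equiv g & \mathrm{(I7)} & pmghc\equiv mghc\\
 \mathrm{(I3)} & qhe\equiv h & \mathrm{(I8)} & xofmb\equiv xofm\\
 \mathrm{(I4)} & afm\equiv fm & \mathrm{(I9)} & oofpmghdd\equiv ofpmghd\\
 \mathrm{(I5)} & oofm\equiv ofm & \mathrm{(I10)} & yzb\equiv z
\end{array}
\]
\end{lemma}
Combining them gives three more:
\[
\begin{array}{rl}
 \mathrm{(I11)} & ghe\equiv bgqhe\equiv bgh\enspace,\\
 \mathrm{(I12)} & fmghe\equiv fmgqhe\equiv fmgh\enspace,\\
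 \mathrm{(I13)} & yzghe\equiv yzbgh\equiv zgh\enspace.
\end{array}
\]
Each nonterminal of the grammar \(G_2\) below is named \([w]\) after a word \(w\) of the class that it stands for.
The initial nonterminals are marked with \(\bullet\).
\[
\begin{array}{r@{\ \to\ }l@{\qquad}r@{\ \to\ }l}
 {[f]} & f\mid a[f]p & [xofm] & x[ofm]\mid [xofm]b\\
 {[g]} & g\mid b[g]q & [xofmg] & [xofm]g\mid [xofmg]q\\
 {[h]} & h\mid q[h]e & [xofmgh] & [xofmg]h\mid [xofmgh]e\\
 {[z]} & z\mid y[z]b & [ofmghc] & o[f][mghc]\mid o[ofmghc]\\
 \bullet[gh] & [g][h] & \bullet[xofmghc] & [xofmgh]c\mid x[ofmghc]\\
 {[fm]} & [f]m\mid a[fm] & [ofpmghd] & o[f]pm[gh]d\mid o[ofpmghd]d\\
 {[ofm]} & o[fm]\mid o[ofm] & \bullet[xofpmghd] & x[ofpmghd]\\
 \bullet[ofmg] & [ofm][g]\mid [ofmg]q & [zgh] & [z][gh]\mid y[zgh]e\\
 \bullet[mghc] & m[gh]c\mid p[mghc] & \bullet[zghc] & [zgh]c
\end{array}
\]

\begin{lemma}\label{lem:G2}
The grammar \(G_2\) is CC and \(L(G_2)=L_2\).
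\end{lemma}

\begin{example}
By (I11) and (I12), we have \(ofmb^kghc\equiv ofmghc\) for every \(k\).
The nonterminal \([ofmghc]\) generates the word on the right but, for \(k\geq1\), not the word on the left.
The grammar \(G_2\) does not need it to.
In the word \(xofmb^kghc\), the \(b\)'s are produced by \([xofm]\), which also covers the letter \(x\).
\end{example}

\paragraph{No pre-NTS grammar.}
We now carry out the three steps.
When \(s=-1\) and \(t=0\), only the last letter tells a word of \(M_1\) from a word of \(M_5\).
So the length of the block \(o^n\) cannot be forgotten without covering everything to its right.

\begin{lemma}\label{lem:step1}
Let \(G\) be a CC grammar for \(L_2\), and let \(w=\lambda\rho\) with \(s=-1\) and \(t=0\).
Then some nonterminal of \(G\) generates \(o^nwc\) for some \(n\ge1\).
\end{lemma}

For the second step, let \(G\) have \(C\) nonterminals, let \(K=C!\), and set
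\begin{gather*}
 w_\nu=\lambda_{2K-1,\,2K}\;\rho_{K,\,(\nu+3)K,\,(\nu+2)K}\qquad(\nu\ge0)\enspace,\\
 \lambda'=\lambda_{2K-1,\,K}\enspace,\qquad \beta=gq^{2K}he^{2K}c\enspace.
\end{gather*}
Each \(w_\nu\) has \(s=-1\) and \(t=0\), while \(\lambda'\) has \(s\ge0\).
Because \(t=0\), we can delete \(p\)'s from \(o^nw_\nu c\) until \(s\ge0\).
Once \(s\ge0\), we can delete \(q\)'s.
This leaves a surplus of \(e\)'s, which we trade for \(b\)'s.

\begin{lemma}\label{lem:step2}
Let \(G\) be any grammar for \(L_2\).
For all \(n\ge1\) and \(\nu\ge0\), there is \(n'\) with \(1\le n'\le2K\) such that
\[
 o^nw_\nu c\ \approx_G\ o^{n'}\lambda'\,b^{(\nu+1)K}\beta\enspace.
\]
\end{lemma}

In the resulting word, neither end of the block of \(b\)'s allows its length to be forgotten.

\begin{lemma}\label{lem:step3}
Let \(G\) be a CC grammar for \(L_2\) and let \(n\ge1\).
Only finitely many of the words \(o^n\lambda'b^k\beta\), for \(k\ge0\), are generated by nonterminals of \(G\).
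\end{lemma}

\begin{proposition}\label{prop:notpre}
The language \(L_2\) is not pre-NTS.
\end{proposition}
\begin{proof}
Suppose that \(G\) is a pre-NTS grammar for \(L_2\).
Then \(G\) is also CC.
By Lemma~\ref{lem:step1}, for each \(\nu\) some nonterminal \(A_\nu\) generates \(o^nw_\nu c\) for some \(n\ge1\).
Since \(L_G(A_\nu)\) is closed under \(\approx_G\), Lemma~\ref{lem:step2} shows that \(A_\nu\) also generates \(o^{n'}\lambda'b^{(\nu+1)K}\beta\) for some \(1\le n'\le2K\).
One value of \(n'\) occurs for infinitely many \(\nu\), which contradicts Lemma~\ref{lem:step3}.
\qed
\end{proof}

Propositions~\ref{prop:G1}, \ref{prop:notNTS} and~\ref{prop:notpre}, together with Lemma~\ref{lem:G2}, give our main result.

\begin{theorem}[Strict hierarchy]\label{thm:main}
The NTS languages are strictly included in the pre-NTS languages, and the pre-NTS languages are strictly included in the CC languages.
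\end{theorem}

\section{Almost Substitutable Languages}
\label{sec:subst}

In \(L_2\), a single context such as \((xofm,\,ghc)\) accepts the words \(b^k\), which lie in infinitely many syntactic classes.
We show that every context-free language without a pre-NTS grammar has a context of this kind.

\begin{definition}
A language \(L\) is \emph{almost substitutable} if, for all \(u,v\in\Sigma^*\), the set \(\{w\mid uwv\in L\}\) meets only finitely many classes of \(\equiv_L\).
\end{definition}

\begin{example}
A language is \emph{substitutable}~\cite{CE07} if any two nonempty words accepted in a common context are syntactically congruent.
It is \emph{\(k,l\)-substitutable}~\cite{Yoshinaka08} if this is required only of nonempty words of length at least \(k+l\) that agree on their first \(k\) and last \(l\) letters.
All these languages are almost substitutable.
\end{example}

\begin{theorem}\label{thm:subst}
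Every almost substitutable context-free language is pre-NTS.
In particular, this holds for substitutable and \(k,l\)-substitutable context-free languages.
\end{theorem}
The proof, in Appendix~\ref{app:subst}, takes as nonterminals the syntactic classes that occur in derivation trees, together with their left and right quotients by one another.

\section{Recognizing Clark-Congruential Grammars}
\label{sec:recognition}

Finally, we turn to the recognition problem studied by Kanazawa and Kapp\'e~\cite{KK19}.
It is undecidable whether \(L(G)=\Sigma^*\) for a given grammar \(G\), as soon as \(\Sigma\) has at least two letters~\cite{HU79}.
We reduce from this problem.

\begin{theorem}\label{thm:undec}
Over any alphabet with at least two letters, it is undecidable whether a given grammar is CC.
\end{theorem}
\begin{proof}
Given \(G\), first test whether \(L=L(G)\) contains \(\epsilon\) and all letters.
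If it does not, then \(L\neq\Sigma^*\).
Otherwise, let \(G'\) be \(G\) with a new initial nonterminal \(A\) and the productions \(A\to\epsilon\) and \(A\to\sigma\) for all \(\sigma\in\Sigma\).
Then \(L(G')=L\).
If \(L=\Sigma^*\), all words are congruent and \(G'\) is CC.
Conversely, if \(G'\) is CC, then every letter is congruent to \(\epsilon\), and hence so is every word.
As \(\epsilon\in L\), we get \(L=\Sigma^*\).
\qed
\end{proof}

\section{Conclusion}

The three ways of tying nonterminals to congruence classes define three different classes of languages.
In particular, Clark's algorithm~\cite{Clark10} learns languages that no pre-NTS grammar generates.

Some questions remain.
Neither \(L_1\) nor \(L_2\) is almost substitutable, so our examples do not refute the conjecture of Clark and Eyraud that substitutable context-free languages are NTS.
Theorem~\ref{thm:subst} proves only its pre-NTS version, and by Theorem~\ref{thm:main} the remaining step does not follow from a general collapse.
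We have not tried to minimize the alphabets.
It would also be interesting to know whether one can decide if a given CC grammar has an equivalent NTS or pre-NTS grammar.

\clearpage
\appendix

\section{Proofs from Section~\ref{sec:nts}}
\label{app:nts}

\begin{propositionstar}[\ref{prop:G1}]
The grammar \(G_1\) is pre-NTS and \(L(G_1)=L_1\).
\end{propositionstar}
\begin{proof}
The four nonterminals generate
\begin{align*}
 L_{G_1}(T)&=a^+ca\enspace, & L_{G_1}(Z)&=\textstyle\bigcup_{k\ge1}b^ka(a^*ca)^k\enspace,\\
 L_{G_1}(D)&=\{a^nc^n\mid n\ge2\}\enspace, & L_{G_1}(W)&=b^+L_{G_1}(D)\enspace.
\end{align*}
Since \(a(a^*ca)^k=(a^+c)^ka\), we have \(L(G_1)=L_1\).

Let \(uvw\in L_{G_1}(A)\) and \(v,v'\in L_{G_1}(B)\).
Words generated by \(T\) or \(Z\) contain \(ca\) but not \(cc\), and words generated by \(D\) or \(W\) contain \(cc\) but not \(ca\).
So \(A\) and \(B\) are both in \(\{T,Z\}\) or both in \(\{D,W\}\).
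\begin{itemize}
\item Let \(B=T\).
Replacing \(v\) by \(v'\) changes the length of one block of \(a\)'s that is followed by \(c\), and the block stays nonempty.
Both \(L_{G_1}(T)\) and \(L_{G_1}(Z)\) are closed under this operation.
\item Let \(B=Z\).
Then \(A=Z\), as \(v\) contains \(b\).
If \(uvw\in b^na(a^*ca)^n\) and \(v\in b^ka(a^*ca)^k\), then \(u=b^{n-k}\) and \(w\in(a^*ca)^{n-k}\).
Hence \(uv'w\in L_{G_1}(Z)\).
\item Let \(B=D\).
Then \(v\) contains the only factor \(ac\) of \(uvw\).
So \(u=b^ka^i\) and \(w=c^i\) for some \(k,i\ge0\), and \(uv'w\in L_{G_1}(A)\).
\item Let \(B=W\).
Then \(A=W\), and \(v\) contains the entire block of \(a\)'s.
So \(u\in b^*\) and \(w=\epsilon\), and \(uv'w\in L_{G_1}(W)\).\qed
\end{itemize}
\end{proof}

\section{Proofs from Section~\ref{sec:prents}}
\label{app:prents}

\begin{lemmastar}[\ref{lem:identities}]
The identities \(\mathrm{(I1)}\)--\(\mathrm{(I10)}\) hold.
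\end{lemmastar}
\begin{proof}
Suppose that one side of an identity occurs in a word of some part \(M_1,\dots,M_6\).
Replacing it by the other side gives a word of the same shape, in which one or two exponents have changed by one.
The table lists the parts in which a side can occur, and the reason why the condition defining each of these parts is preserved in both directions.
\begin{center}
\begin{tabular}{l@{\quad}l@{\quad}l@{\quad}l}
\hline
Identity & Parts & Changes & Reason\\
\hline
(I1) & \(M_1,M_3,M_5\) & \(i,j\) & \(s\) is unchanged\\
(I2) & all & \(k,\ell\) & \(t\) and \(\ell-k\) are unchanged\\
(I3) & all but \(M_3\) & \(\ell,r\) & \(t\) is unchanged\\
(I4) & \(M_1,M_3\) & \(i\) & \(j=0\), so \(s\ge0\) on both sides\\
(I5) & \(M_1,M_3\) & \(n\) & \(n\ge1\) on both sides\\
(I6) & \(M_1,M_3\) & \(\ell\) & \(j=k=0\), so \(s\ge0\) and \(\ell\ge k\)\\
(I7) & \(M_1,M_4\) & \(j\) & \(t=0\) on both sides\\
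(I8) & \(M_1\) & \(k\) & \(s=0\) on both sides\\
(I9) & \(M_5\) & \(n\) & \(o^n\) and \(d^n\) change together, and \(n\ge1\)\\
(I10) & \(M_6\) & \(n,k\) & \(t-n\) is unchanged\\
\hline
\end{tabular}
\end{center}
For (I4), (I5), (I6) and (I8), part \(M_5\) is excluded because \(s=-1\) forces \(j\ge1\), so that \(fm\) is not a factor.
\qed
\end{proof}

\begin{lemmastar}[\ref{lem:G2}]
The grammar \(G_2\) is CC and \(L(G_2)=L_2\).
\end{lemmastar}
\begin{proof}
As in~\cite{KK19}, we test each production on representative words.
Erase the brackets in a production of \(G_2\).
The two sides are then equal, or congruent by one of (I1)--(I13).
By induction on derivations, every word generated by \([w]\) is congruent to \(w\).
The names of the six initial nonterminals are words of \(L_2\), so \(L(G_2)\subseteq L_2\).
It remains to prove the converse inclusion, after which the CC property follows.

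The nonterminal \([gh]\) generates all words \(b^kgq^{k+r}he^r\), which form \(M_2\).
Hence \([mghc]\) generates \(M_4\) and \([xofpmghd]\) generates \(M_5\).
The nonterminal \([ofm]\) generates all words \(o^n\lambda\) with \(n\ge1\) and \(s\ge0\), so \([ofmg]\) generates \(M_3\).

Consider a word of \(M_1\).
If \(s\ge0\), it is derived from \([xofmgh]c\).
If \(s<0\), then \(t=0\), and the word equals \(x\,o^n(a^ifp^i)(p^{j-i}m\rho c)\), which is derived from \(x[ofmghc]\).

Finally, consider \(y^nz\rho_{k,\ell,r}\) with \(n=k-\ell+r\ge0\).
This word equals
\begin{align*}
 &y^r\,(y^{k-\ell}zb^{k-\ell})\,(b^\ell gq^\ell h)\,e^r &&\text{if } k\ge\ell\enspace,\\
 &y^n\,z\,(b^kgq^\ell he^{\ell-k})\,e^n &&\text{if } k<\ell\enspace.
\end{align*}
In both cases it is generated by \([zgh]\).
So \([zghc]\) generates all words of \(M_6\).
\qed
\end{proof}

\begin{lemmastar}[\ref{lem:step1}]
Let \(G\) be a CC grammar for \(L_2\), and let \(w=\lambda\rho\) with \(s=-1\) and \(t=0\).
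Then some nonterminal of \(G\) generates \(o^nwc\) for some \(n\ge1\).
\end{lemmastar}
\begin{proof}
The word \(xo^nwc\) is in \(M_1\) for all \(n\ge1\).
Apply Lemma~\ref{lem:block} to the block \(o^n\), obtaining \(B\) and \(1\le i<j\).
In case (a), or in case (b) with \(\beta'\) a prefix of \(w\), the CC property gives \(xo^iw\equiv xo^jw\).
This is false: \(xo^jwd^j\in M_5\), whereas \(xo^iwd^j\notin L_2\) because only words of \(M_5\) contain \(d\).
So case (b) holds with \(\beta'=wc\), and \(B\) generates \(o^iwc\).
\qed
\end{proof}

\begin{lemmastar}[\ref{lem:step2}]
Let \(G\) be any grammar for \(L_2\).
For all \(n\ge1\) and \(\nu\ge0\), there is \(n'\) with \(1\le n'\le2K\) such that \(o^nw_\nu c\approx_G o^{n'}\lambda'b^{(\nu+1)K}\beta\).
\end{lemmastar}
\begin{proof}
Let \(\rho=\rho_{K,(\nu+3)K,(\nu+2)K}\), which has \(t=0\).
We rewrite the word \(o^nw_\nu c=o^na^{2K-1}fp^{2K}m\rho c\) in four stages.

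\paragraph{Deleting \(p\)'s.}
We have \(p^jm\rho c\in M_4\) for all \(j\ge0\).
By Lemma~\ref{lem:period}, \(p^{2K}m\rho c\approx_G p^Km\rho c\).
Hence \(o^nw_\nu c\approx_G o^n\lambda'\rho c\).

\paragraph{Deleting \(q\)'s.}
Let \(u=o^n\lambda'b^Kgq^K\).
Since \(\lambda'\) has balance \(K-1\ge0\), we have \(uq^\ell\in M_3\) for all \(\ell\ge0\).
By Lemma~\ref{lem:period}, \(uq^{(\nu+2)K}\approx_G uq^K\).
Hence
\[
 o^n\lambda'\rho c\ \approx_G\ o^n\lambda'\rho_{K,\,2K,\,(\nu+2)K}\,c\enspace.
\]

\paragraph{Deleting \(o\)'s.}
Let \(v=o\lambda'b^Kgq^{2K}\).
We have \(o^jv\in M_3\) for all \(j\ge0\).
By Lemma~\ref{lem:period}, we may subtract \(K\) from the exponent in \(o^{n-1}v\) as long as that exponent is at least \(2K\).
So we may replace \(n\) by some \(n'\) with \(1\le n'\le2K\).

\paragraph{Trading \(e\)'s for \(b\)'s.}
The \(C+1\) words \(\rho_{k,2K,2K-k}\) with \(0\le k\le C\) are in \(M_2\).
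So there are \(k_0\ge0\) and \(\delta\ge1\) with \(k_0+\delta\le C\) such that
\[
 \rho_{k_0,\,2K,\,2K-k_0}\ \approx_G\ \rho_{k_0+\delta,\,2K,\,2K-k_0-\delta}\enspace.
\]
Multiplying by \(b\)'s on the left and by \(e\)'s on the right, we obtain
\[
 \rho_{k,\,2K,\,r}\ \approx_G\ \rho_{k+\delta,\,2K,\,r-\delta}
 \qquad\text{for all } k\ge K \text{ and } r\ge2K\enspace.
\]
As \(\delta\) divides \(K\), we can apply this \(\nu K/\delta\) times to get
\[
 \rho_{K,\,2K,\,(\nu+2)K}\,c\ \approx_G\ \rho_{(\nu+1)K,\,2K,\,2K}\,c\ =\ b^{(\nu+1)K}\beta\enspace.
\]
Together, the four stages prove the lemma.
\qed
\end{proof}

\begin{lemmastar}[\ref{lem:step3}]
Let \(G\) be a CC grammar for \(L_2\) and let \(n\ge1\).
Only finitely many of the words \(o^n\lambda'b^k\beta\), for \(k\ge0\), are generated by nonterminals of \(G\).
\end{lemmastar}
\begin{proof}
Suppose otherwise, and let \(\alpha=o^n\lambda'\).
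By Lemma~\ref{lem:block} and the CC property, there are \(1\le i<j\) such that \(\alpha b^i\equiv\alpha b^j\) or \(b^i\beta\equiv b^j\beta\).

The first is false.
Indeed, \(\alpha b^igq^i\in M_3\), whereas \(\alpha b^jgq^i\notin M_3\), and every word in another part contains \(h\).

The second is false as well.
We have \(b^k\beta=\rho_{k,2K,2K}\,c\), with balance \(t=k\).
So \(y^izb^i\beta\in M_6\), whereas \(y^izb^j\beta\notin M_6\), and no word in another part contains \(z\).
\qed
\end{proof}

\section{Proof of Theorem~\ref{thm:subst}}
\label{app:subst}

Let \(L\) be an almost substitutable context-free language that contains a nonempty word; the remaining cases are trivial.
For a nonempty word \(w\), let \(\cl{w}\) be the set of nonempty words congruent to \(w\).
We call these sets \emph{classes}.
They form a semigroup under \(\cl{w}\cdot\cl{w'}=\cl{ww'}\).

Fix a grammar \(G\) in Chomsky normal form for \(L\setminus\{\epsilon\}\), without useless nonterminals.
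Let \(N_0\) be the set of classes of the words generated by nonterminals of \(G\).
All words generated by one nonterminal are accepted in a common context, so \(N_0\) is finite.
Define
\[
 N=N_0\cup\{Z\mid X\cdot Z\in N_0\text{ or }Z\cdot X\in N_0\text{ for some }X\in N_0\}\enspace.
\]
Let \(X,Y\in N_0\), let \(w\in X\), and choose \(u,v\) with \(uYv\subseteq L\).
Every class \(Z\) with \(X\cdot Z=Y\) satisfies \(uwZv\subseteq L\), so there are finitely many such \(Z\).
The case \(Z\cdot X=Y\) is symmetric.
Hence \(N\) is finite, and every class in \(N\) is accepted in some context.

\begin{lemma}\label{lem:factor}
For each \(X\in N\) there is \(r_X\) such that every \(w\in X\) of length at least \(2\) factors as \(w_1\cdots w_r\), where \(2\le r\le r_X\), each \(w_i\) is nonempty, and \(\cl{w_i}\in N\).
\end{lemma}
\begin{proof}
Fix \(u,v\) with \(uXv\subseteq L\), and let \(r_X=|u|+|v|+2\).
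Take a derivation tree of \(uwv\) in \(G\).
The maximal nodes whose yields lie inside \(w\) cut \(w\) into \emph{pieces} \(t_1,\dots,t_n\), whose classes are in \(N_0\).
If \(n=1\), the two children of the single node give the required factorization.

Assume \(n\ge2\).
By maximality, the yield of the parent of a piece is not inside \(w\).
If the piece is a right child, this yield starts at a position of \(u\).
If the piece is a left child, this yield ends at a position of \(v\).
In either case, call that position the \emph{anchor} of the piece.

We claim that \(\cl{t_i\cdots t_j}\in N\) whenever \(i\le j\) and the pieces \(t_i\) and \(t_j\) have the same anchor.
Suppose that the anchor is in \(u\), and let \(u'\) be the suffix of \(u\) that starts there.
The left sibling of \(t_i\) has yield \(u't_1\cdots t_{i-1}\), and the parent of \(t_j\) has yield \(u't_1\cdots t_j\).
The classes of both words are in \(N_0\), which proves the claim.
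The case of an anchor in \(v\) is symmetric.

Now group \(t_1,\dots,t_{n-1}\) from left to right.
Each group starts at the first remaining piece and ends at the last of these pieces with the same anchor.
No anchor starts two groups, so there are at most \(|u|+|v|\) groups.
These groups, followed by \(t_n\), form the required factorization.
\qed
\end{proof}

Let \(G'\) be the grammar with nonterminals \(N\) and the following productions:
\begin{itemize}
\item \(X\to\sigma\) for every letter \(\sigma\in X\);
\item \(X\to X_1\cdots X_r\) whenever \(2\le r\le r_X\), all \(X_i\) are in \(N\), and their product is \(X\).
\end{itemize}
Every word generated by the nonterminal \(X\) lies in the class \(X\).
The converse follows from Lemma~\ref{lem:factor} by induction on the length of the word.
So each nonterminal generates exactly its class.

Take as initial the classes contained in \(L\), which all belong to \(N_0\).
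If \(\epsilon\in L\), add one more initial nonterminal that generates only \(\epsilon\).
Then \(L(G')=L\).
Replacing a nonempty factor of a word by a congruent nonempty word does not change the class of that word.
Hence \(G'\) is pre-NTS.
\qed

\end{document}
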